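# Phase slips, interband mixing and the limits of Gaussian coherence in flat band lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the Gaussian phase dynamics of a flat band laser extends. For any flat band, the projected lasing equation has a Gibbs steady state, and its phase noise exceeds that of a purely relaxational model by at most the Henry factor. For the diamond chain, we prove that the Edwards-Wilkinson and Schawlow-Townes laws hold up to lengths $e^{\Delta/2T}$, where $T$ is the small noise strength and $\Delta=(6+\sqrt6)/5$ is the barrier of a phase slip. The exponent is sharp: in all larger arrays the phase diffusion constant saturates at $e^{-\Delta/2T+o(1/T)}$. Finally, we show that a finite band gap restores the Kardar-Parisi-Zhang nonlinearity, and we compute it from the Bloch states.

***Introduction.*** In a flat band the kinetic energy singles out no momentum, and collective properties are set by interactions and by the shape of the Bloch states. This mechanism underlies flat band condensation and superfluidity [1]. Amelio and Goldman carried it over to lasers [2], showing that gain saturation alone can select and stabilize a lasing mode.

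The coherence of such a laser is unusual. The phase of a one-dimensional driven condensate generically obeys the Kardar-Parisi-Zhang (KPZ) equation [3], which spoils the Schawlow-Townes (ST) decrease of the linewidth as $1/N$ with the number of cells [4]. Ref. [2] found that, after projection on the flat band, the KPZ term cancels at leading order, leaving the Gaussian Edwards-Wilkinson (EW) equation. The published version gives two sufficient conditions: proportionality of the real and imaginary nonlinearities, or uniform pairing. Whether the Gaussian behavior and the ST linewidth survive in arbitrarily large arrays was left open.

Three effects could end the Gaussian regime: fluctuation corrections, phase slips and coupling to other bands. This Letter first shows that the projected theory has an exact equilibrium structure, which prevents fluctuations from generating a KPZ term. We then prove, for the projected diamond chain, where the Gaussian regime ends and what replaces it. Last, we go beyond the projection and obtain a nonzero KPZ coefficient.

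***Model and projection.*** The field on site $\sigma$ of cell $x$ obeys the equation of Ref. [2],

$$i\partial_t\psi_{x\sigma}=(H_0\psi)_{x\sigma}+\Big\{g|\psi_{x\sigma}|^2+\frac i2\Big[P\Big(1-\frac{|\psi_{x\sigma}|^2}{n_S}\Big)-\gamma\Big]\Big\}\psi_{x\sigma}+\sqrt D\,\xi_{x\sigma}.\tag{1}$$

Here $P$, $\gamma$, $n_S$ and $g$ are gain, loss, saturation density and Kerr constant, and $\xi$ is complex white noise of unit variance. The Hermitian hopping $H_0$ has an isolated flat band at energy $E_0$. We set

$$r=\frac{P-\gamma}2>0,\qquad\kappa=\frac P{2n_S},\qquad\alpha=\frac g\kappa,\qquad A=1+\alpha^2,$$

so that $A$ is the Henry factor. In the frame rotating at $E_0+\alpha r$, the local terms contribute $(1+i\alpha)(r-\kappa|\psi|^2)\psi$ to $\partial_t\psi$.

The projected theory keeps the $N$ amplitudes $\psi_x=\sqrt{n_x}e^{i\phi_x}$ in an orthonormal basis of the band. We choose the basis so that the field of the monitored resonator is proportional to $\psi_0$. Each amplitude is regarded as a vector in the plane, and a dot denotes the real scalar product. Then

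$$d\psi=-(1+i\alpha)\nabla F\,dt+\sqrt{2T}\,dB,\tag{2}$$

where $B$ is a standard Brownian motion, $T=D/4$, and $F=\sum_{x\sigma}(\kappa|\psi_{x\sigma}|^4/4-r|\psi_{x\sigma}|^2/2)$ is restricted to the band.

Our main example is the periodic $\pi$-flux diamond chain, with bands at $-2J,0,2J$. In the gauge of Ref. [2], the lowest band has Bloch states $u_k=(2,-1-ie^{ik},1-ie^{ik})^T/\sqrt8$. The three fields of a cell are therefore

$$a_x=\frac{\psi_x}{\sqrt2},\qquad b_x=-\frac{\psi_x+i\psi_{x+1}}{\sqrt8},\qquad c_x=\frac{\psi_x-i\psi_{x+1}}{\sqrt8}.$$

For this chain we measure intensities in units of $\bar n=8r/3\kappa$ and time in units of $24/r$. Equation (2) then holds with $T=6D/r\bar n$ and, up to a constant, $F=\sum_xV_x$, where

$$V_x=\tfrac52(\rho_x^2+\rho_{x+1}^2)+\rho_x\rho_{x+1}+2n_xn_{x+1}\sin^2\theta_x .\tag{3}$$

Here $\rho_x=n_x-1$, and $\theta_x=\phi_{x+1}-\phi_x$ is reduced modulo $\pi$ to $[-\pi/2,\pi/2)$.

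***Equilibrium structure of the steady state.*** This section applies to any flat band, in any dimension and at any noise strength. Let $\langle\cdot\rangle$ denote the average with weight $e^{-F/T}$. For a vector field $v$ on configuration space, define

$$\operatorname{Div}v=T\nabla\cdot v-\nabla F\cdot v,\qquad\text{so that}\qquad\langle f\operatorname{Div}v\rangle=-T\langle v\cdot\nabla f\rangle .$$

Since $F$ is a confining polynomial, the process does not explode and no boundary terms arise. The generator of Eq. (2) is $\mathcal Lf=\operatorname{Div}[(1-i\alpha)\nabla f]$. Hence $e^{-F/T}$ is stationary, and time reversal amounts to $\alpha\to-\alpha$. For dispersive bands this structure is known, but requires fine tuning [5]. In a flat band it is automatic. All averages below refer to the stationary process, and $\|\cdot\|$ is the root mean square.

The winding of a noisy field has infinite variance because of close passages near zero, so the phase needs a cutoff. Let $\chi(n)$ be smooth, equal to $0$ near $n=0$ and to $1$ for $n\ge n_c$. For the diamond chain we take $n_c=1/4$. With $w=\chi(n_0)\nabla\phi_0$, we define the accumulated phase by $X_0=0$ and

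$$dX=\Xi\,dt+\sqrt{2T}\,w\cdot dB,\qquad\Xi=\operatorname{Div}[(1-i\alpha)w].\tag{4}$$

Equivalently, $dX=\chi\circ d\phi_0+2\alpha T\chi'\,dt$ in Stratonovich form. Thus $dX=d\phi_0$ whenever $n_0\ge n_c$. We study the variance $\Sigma(t)=\langle X_t^2\rangle$, whose slope at long times is the phase diffusion linewidth.

Equation (4) gives $\langle X_t\rangle=0$, also for twisted boundary conditions. A KPZ term would instead shift the frequency quadratically in the twist. In a finite array whose minima of $F$ all have $n_0>n_c$, the cutoff affects this mean only beyond all orders in $T$. The cancellation therefore holds to all orders in the noise.

We will use two inequalities. The first, for any time-dependent field $v_\tau$, is

$$\Big\|\int\operatorname{Div}v_\tau\,d\tau\Big\|^2\le2T\int\langle|v_\tau|^2\rangle\,d\tau .\tag{5}$$

To prove it, write $\int v\circ d\psi$ in Itô form for the process and for its time reverse, and add the two expressions [6]. The terms in $\alpha$ cancel. What remains expresses $2\int\operatorname{Div}v$ as a sum of two martingales, each of variance $2T\int\langle|v|^2\rangle$.

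The second is of the type introduced in Ref. [7]. If $\operatorname{Div}j=0$, then

$$\Sigma(t)\ge2Tt\,\frac{\langle w\cdot j\rangle^2}{\langle|j|^2\rangle}.\tag{6}$$

Indeed, $Y_t=\sqrt{2T}\int_0^tj\cdot dB$ satisfies $\langle\Xi(\psi(t))Y_t\rangle=2T\int_0^t\langle j\cdot\nabla e^{\tau\mathcal L}\Xi\rangle d\tau=0$. Thus $\langle X_tY_t\rangle=2Tt\langle w\cdot j\rangle$, and the Cauchy-Schwarz inequality gives Eq. (6).

We can also bound the effect of the Kerr term, by a sector argument familiar from homogenization [8]. For $s>0$, let $W_\alpha(s)=s^2\int_0^\infty e^{-st}\Sigma(t)dt$. Solve $(s-\mathcal L)f=-\Xi$ and put $v=w-\nabla f$. Then $T\langle(1-i\alpha)v\cdot\nabla\tilde f\rangle=s\langle f\tilde f\rangle$ for every $\tilde f$. Itô's formula gives

$$\dot\Sigma=2T\langle|w|^2\rangle+2\langle X_t\Xi\rangle,\qquad\partial_t\langle X_tf\rangle=\langle X_t\mathcal Lf\rangle+T\langle(1+i\alpha)w\cdot\nabla f\rangle .$$

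After a Laplace transform, these relations yield

$$\tfrac12W_\alpha=T\langle w\cdot(1-i\alpha)v\rangle=T\langle(w-\nabla\tilde f)\cdot(1-i\alpha)v\rangle+s\langle f\tilde f\rangle .$$

Define $\mathcal E(f)=T\langle|w-\nabla f|^2\rangle+s\langle f^2\rangle$. The choice $\tilde f=f$ gives $W_\alpha=2\mathcal E(f)$, and the Cauchy-Schwarz inequality gives $\mathcal E(f)\le A\,\mathcal E(\tilde f)$ for every $\tilde f$. In particular $W_0=2\min\mathcal E$, and

$$W_0(s)\le W_\alpha(s)\le(1+\alpha^2)\,W_0(s).\tag{7}$$

At every size and frequency, the phase noise is that of equilibrium relaxational dynamics, up to at most the Henry factor.

***Steady state of the diamond chain.*** We now take $N\ge4$ even, fix $\alpha$ and a small $\varepsilon>0$, and let $T$ be small. Constants $C,c>0$ do not depend on $N$, $t$ or $T$. We write $T_*=T\ln(1/T)$.

Consider the symmetric transfer operator with kernel $e^{-V/T}$, and call its norm $\Lambda$. Testing it on a disk of radius $\sqrt T$ around $\psi=1$ gives $\Lambda\ge cT$. The partition function is at least $\Lambda^N$. Since $V_x\ge2\rho_x^2+2\rho_{x+1}^2$, the kernel of the $l$-th power is at most $C\Lambda^{l-2}$ for $l\ge2$. The joint density of the fields on $m\le N-2$ consecutive bonds is therefore at most

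$$C_mT^{-m-2}\exp\Big(-\frac1T\sum_{x=1}^mV_x\Big).\tag{8}$$

As $V_x\ge c(\rho_x^2+\theta_x^2)$, it follows that $\langle|\rho_x|^l+|\theta_x|^l\rangle\le C_lT_*^{l/2}$ for every $l$.

A phase slip takes one angle through $\pi/2$. To find its cost, minimize over the intensities of $l$ bonds on either side. Each side contributes $\tau_l\rho^2$, with $\tau_{l+1}=5/2-1/(10+4\tau_l)$. This sequence tends to $\sqrt6$, whether the far end is free or fixed at $n=1$. The barrier is thus

$$\Delta=\min_{\rho,\rho'}\Big[(\tfrac52+\sqrt6)(\rho^2+\rho'^2)+\rho\rho'+2(1+\rho)(1+\rho')\Big]=\frac{6+\sqrt6}5\approx1.69 .\tag{9}$$

Call a bond *broken* if $|\theta_x|>\pi/2-\eta$ or if one of its intensities is below $1/4$. The latter costs at least $4(3/4)^2>\Delta$. Choosing $m$ large and $\eta$ small in Eq. (8), we find that the probability $p$ of a broken bond obeys

$$p\le e^{-(\Delta-\varepsilon)/T}\qquad\text{for }N\ge N_0(\varepsilon).\tag{10}$$

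The moment bounds give $p\le CT_*$ for every $N$.

We also need to control sums over bonds. Take a smooth, odd, $\pi$-periodic function $\mathrm{saw}(\theta)$, equal to $\theta$ for $|\theta|\le\pi/2-\eta$, and set

$$G_x=\chi(n_x)\chi(n_{x+1})\,\mathrm{saw}(\theta_x),\qquad I_x=\tfrac12n_xn_{x+1}\sin2\theta_x .$$

The function $G_x$ has a bounded gradient and equals $\theta_x$ on unbroken bonds. For any real coefficients $Z_x$, with Euclidean norm $|Z|$,

$$\Big\|\sum Z_xG_x\Big\|\le CT^{-1/4}|Z|,\qquad\Big\|\sum Z_x(G_x-I_x)\Big\|\le CT^{-1/4}T_*|Z| .\tag{11}$$

To see this, fix all intensities. The angles then have independent densities $q_x\propto e^{n_xn_{x+1}\cos2\theta_x/T}$, conditioned on $\sum\theta_x\equiv0$ modulo $\pi$. Normalize each $q_x$ to have mean one on the circle. Its Fourier coefficients are nonnegative, so the convolution of all the $q_x$ is at least $1$ at the origin. If one bond $y$ is left out, the law of the other angles is therefore at most $\max q_y\le C(1+\sqrt{n_yn_{y+1}/T})$ times the independent law.

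Under the independent law the cross terms vanish, because $G_x$ and $I_x$ are odd in $\theta_x$. Moreover, the mean of $\theta_x^{2l}$ is at most $C_l(T+\rho_x^2+\rho_{x+1}^2)^l$, and

$$|G_x-I_x|\le C|\theta_x|\big(\theta_x^2+|\rho_x|+|\rho_{x+1}|+|\rho_x\rho_{x+1}|\big).$$

Averaging over the intensities with the moment bounds gives Eq. (11). The term of bond $y$ is bounded directly in the same way.

***Range of the Gaussian regime.*** Let $\partial$ be the lattice difference and $\partial^2$ the lattice Laplacian. We compare the laser with the EW equation

$$d\phi^{EW}_x=\nu\,\partial^2\phi^{EW}_xdt+\sqrt{2AT}\,d\beta_x,\qquad\nu=4A,$$

whose coefficients are those of Ref. [2] in our units. We drive it with the laser's own noise, $d\beta_x=A^{-1/2}[(i-\alpha)e^{i\phi_x}]\cdot dB_x$. By Lévy's characterization, the $\beta_x$ are independent Brownian motions. The stationary increment $X^{EW}_t=\phi^{EW}_0(t)-\phi^{EW}_0(0)$ is then exactly Gaussian, with variance

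$$\Sigma_{EW}=2ATS,\qquad S=\frac1N\sum_kS_k,\qquad S_k=\frac{1-e^{-\Gamma_kt}}{\Gamma_k},\qquad\Gamma_k=2\nu(1-\cos k).$$

This includes the EW law $S\simeq\sqrt{t/\pi\nu}$ and the ST law $S\simeq t/N$. With $\ell=\min(N,\sqrt t)$, one has $ct/\ell\le S\le Ct/\ell$ for $t\ge1$.

Our main result is the following. *For every $\alpha$ and small $\varepsilon>0$ there is $T_0>0$ such that, for all $T<T_0$, all even $N\ge4$ and all $t\ge1/T$,*

$$\big\langle(X_t-X^{EW}_t)^2\big\rangle\le T^{1/3}\,\Sigma_{EW}(t)\qquad\text{if }\ \ell\le e^{(\Delta/2-\varepsilon)/T},\tag{12}$$

$$e^{-(\Delta/2+\varepsilon)/T}\le\frac{\Sigma(t)}t\le e^{-(\Delta/2-2\varepsilon)/T}\qquad\text{if }\ \ell\ge e^{(\Delta/2-\varepsilon)/T}.\tag{13}$$

The exponent in Eq. (12) is optimal, since Eq. (13) makes $\Sigma/\Sigma_{EW}$ exponentially large once $\ell\ge e^{(\Delta/2+2\varepsilon)/T}$.

We first prove Eq. (12). Let $\Pi(\tau)=e^{\nu\tau\partial^2}\delta_0$ for $\tau\ge0$, and $\Pi=0$ for $\tau<0$. For $\tau<t$, define

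$$h(\tau)=\Pi(t-\tau)-\Pi(-\tau),\qquad Z_x(\tau)=\nu\int_\tau^t[h_{x+1}-h_x]\,d\tau'.$$

Then $X_t^{EW}=\sqrt{2AT}\int_{-\infty}^t\sum_xh_xd\beta_x$ and $\int|h|^2d\tau=S$. The heat equation gives

$$Z_{x-1}-Z_x=1_{\tau>0}\,\delta_{x0}-h_x .\tag{14}$$

We introduce

$$f=\sum_xZ_xG_x+\frac\alpha2\sum_xh_x\rho_x,\qquad v=1_{\tau>0}\,w-\nabla f,\qquad j_x=Ah_x\,i\psi_x .$$

If both bonds at $x$ are unbroken, Eq. (14) gives $v_x=h_x(i/n_x-\alpha)\psi_x$. Since $(1-i\alpha)(i-\alpha)=iA$, the field $(1-i\alpha)v$ is then close to $j$. The field $j$ only rotates phases, so exactly

$$\operatorname{Div}j=-\nu\sum_x(\partial h)_xI_x .$$

Now apply Itô's formula to $f$ and use Eq. (4). The function $f$ vanishes as $\tau\to-\infty$, jumps by $\alpha\rho_0/2$ at $\tau=0$, and equals $\alpha\rho_0/2$ at $\tau=t$. We obtain $X_t-X_t^{EW}=R_1+R_2+R_3+R_4$, with

$$\begin{aligned}
R_1&=\sqrt{2T}\int\sum_x\big[v_x-h_x(i-\alpha)e^{i\phi_x}\big]\cdot dB_x, &R_2&=\int\operatorname{Div}\big[(1-i\alpha)v-j\big]d\tau,\\
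R_3&=\nu\int\sum_x(\partial h)_x(G_x-I_x)\,d\tau, &R_4&=\frac\alpha2\Big[\rho_0(t)-\rho_0(0)-\int\sum_x\dot h_x\rho_x\,d\tau\Big].
\end{aligned}$$

The term $R_2$ collects the nonlinear drift. It is a divergence, so Eq. (5) prevents it from accumulating coherently in time as a KPZ term would.

At a site with unbroken bonds, the brackets in $R_1$ and $R_2$ are at most $C|h_x\rho_x|$. Otherwise, by Eq. (14), they are at most $C[|Z_{x-1}|+|Z_x|+|h_x|(1+|\psi_x|)]$. The Itô isometry, Eq. (5) and the moment bounds give

$$\|R_1\|^2+\|R_2\|^2\le CT\Big(T_*S+p\int|Z|^2d\tau\Big).$$

The zero mode of $Z$ vanishes. For $k\neq0$, the squared Fourier amplitude is $(\nu/\Gamma_k)(1-e^{-\Gamma_k(t-\tau)})^2$ for $\tau>0$, and $(\nu/\Gamma_k)(1-e^{-\Gamma_kt})^2e^{2\Gamma_k\tau}$ for $\tau<0$. Its time integral is at most $\frac32\nu t\min(S_k,1/\Gamma_k)$. Using $\sum_{k\ne0}1/\Gamma_k\le CN^2$ and $S\ge t/N$, we get $\int|Z|^2d\tau\le C\ell^2S$.

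For the other two terms we use the standard heat kernel bounds, uniform in $N$: for $l\ge1$, $\partial^l\Pi$ has Euclidean norm at most $C(1+\tau)^{-l/2-1/4}$ and $\ell^1$ norm at most $C(1+\tau)^{-l/2}$. They imply $\int|\partial h|\,d\tau\le Ct^{1/4}$ and $\int\sum_x|\dot h_x|\,d\tau\le C\ln t$. The triangle inequality, Eq. (11) and the moment bounds then give

$$\|R_3\|\le CT^{-1/4}T_*\,t^{1/4},\qquad\|R_4\|\le C\sqrt{T_*}\,\ln t .$$

Since $S\ge c\sqrt t$ and $t\ge1/T$, we arrive at

$$\big\langle(X_t-X_t^{EW})^2\big\rangle\le C\big[\sqrt T\ln^3(1/T)+\ell^2p\big]\,\Sigma_{EW}.$$

In the range of Eq. (12), $\ell^2p\le e^{-\varepsilon/T}$ by Eq. (10), or $\ell^2p\le CT_*$ if $N<N_0$. This proves Eq. (12).

The result carries over to $g^{(1)}(x,t)=\langle a_x^*(t)a_0(0)\rangle$. Let $\zeta(n)$ be smooth, equal to $0$ for $n\le1/4$ and to $1$ for $n\ge0.3$. The quantity $\zeta(n_0)e^{i(\phi_0-X_t)}$ changes only while $n_0<0.3$, an event of probability at most $e^{-1.9/T}$ by Eq. (8). If $\Sigma_{EW}$ stays bounded in the range of Eq. (12), then $t\le C\ell/T\le Ce^{0.85/T}$. Itô's formula and the Cauchy-Schwarz inequality bound the mean change by $Cte^{-0.95/T}+C(te^{-1.9/T})^{1/2}$, which vanishes. Hence $g^{(1)}(0,t)/g^{(1)}(0,0)=e^{-\Sigma_{EW}/2}+o(1)$.

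***Saturation of the linewidth.*** The half barrier in Eq. (13) comes from a competition. The phase averaged over $L$ cells diffuses at a rate $T/L$ through noise, and at a rate of order $Lp$ through slips. The best choice is $L\sim p^{-1/2}$.

This idea gives the upper bound directly. Take $L=\lfloor e^{(\Delta/2-\varepsilon)/T}\rfloor\le\ell$ and

$$f=\sum_{x=0}^{L-2}\Big(\frac{x+1}L-1\Big)G_x,\qquad v=w-\nabla f .$$

The field $v$ is bounded and lives on $L$ sites. At sites with unbroken bonds, $|v_x|\le2/L$. Thus $\langle|v|^2\rangle\le C(1/L+Lp)\le C/L$. Itô's formula and Eqs. (5) and (11) give

$$\Sigma(t)\le C\big(\|f\|^2+Tt\langle|v|^2\rangle\big)\le C\big(T^{-1/2}L+Tt/L\big).$$

Since $L^2\le t$, the upper bound in Eq. (13) follows.

For the lower bound we build a divergence-free current and use Eq. (6). The current will rotate a long segment around site $0$, and release the resulting twist through slips spread over many blocks.

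Set $\varepsilon'=\varepsilon/5$, and consider one block of $m$ bonds, with $m$ odd. Its variables $z$ are the interior intensities and the $m$ angles. With both end intensities equal to $1$, we follow a closed loop $\mathcal C$ that starts at $n=1$, $\theta=0$:

1. Raise the $m-1$ noncentral angles from $0$ to $\pi/(m-1)$.
2. Move the intensities linearly to the optimal profile for a slip on the central bond.
3. Raise the central angle from $0$ to $\pi$ while the others return to $0$, keeping their total fixed.
4. Return the intensities to $1$.

The total angle advances by $\pi$, and it changes only in step 1. The energy is $O(1/m)$ in step 1, and at most $\Delta+o(1)$ throughout as $m\to\infty$. We fix $m$ large, and then a small radius $\eta'$. A block is *good* if its end intensities are within $\eta'$ of $1$.

For a good block $b$, let $\mu_b(z)$ be the normalized density proportional to $e^{-\sum V_x/T}$, the sum running over the block. Its normalization integral is at most $C$. With a smooth bump $\varrho$ of radius $\eta'$ and integral one, define

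$$j_b(z)=\frac1{\pi\mu_b(z)}\oint_{\mathcal C}\varrho(z-z')\,dz'.$$

The loop is closed, so $\nabla_z\cdot(\mu_bj_b)=0$. Let $K_b$ be the sum of the angular components of $j_b$. It is supported near step 1. Denoting averages over the $\mu_b$ by a bar, and choosing $m$ and $\eta'$ suitably, we have

$$\overline{K_b}=1,\qquad\overline{K_b^2}\le e^{\varepsilon'/T},\qquad\overline{|j_b|^2}\le e^{(\Delta+\varepsilon')/T}.\tag{15}$$

Let $M=\lceil e^{\Delta/2T}\rceil$. If $N<(2M+1)m$, the global rotation $j=i\psi$ in Eq. (6) gives $\Sigma\ge cTt/N$, which suffices. Otherwise, place $M$ consecutive blocks on each side of site $0$, and condition on all intensities that are not interior to a block. Let $\mathcal G$ be the event that:

- at least half of the blocks on each side are good;
- $|\rho_x|\le\eta'$ at $x=0$ and at the ends of $m$ chosen bonds outside the blocks.

By Markov's inequality and the moment bounds, $\mathcal G$ has probability at least $1/2$.

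The conditional law of the block variables is $\varpi(U)\prod_b\mu_b$. Here $U$ is the total angle of all blocks, and $\varpi$ is proportional to the convolution of the outside densities $q_x$. On $\mathcal G$, this convolution is at most $CT^{-1/2}$. It is also at least $c\,e^{-C'/mT}$ with $C'$ independent of $m$, because any twist can be shared equally among the $m$ chosen bonds. For large $m$ we thus have $\varpi\ge e^{-2\varepsilon'/T}$ on $\mathcal G$.

Let $M_L$ and $M_R$ count the good blocks on the left and right. Let $K_L$ and $K_R$ be the arithmetic means of their $K_b$. We define a flow $\tilde j$ by

$$\dot z_b=\frac{K_R}{M_L}\,j_b\quad(b\text{ good, left}),\qquad\dot z_b=-\frac{K_L}{M_R}\,j_b\quad(b\text{ good, right}).$$

All other intensities and angles are held fixed, as is the phase at the left end of the first block. The flow conserves $U$, so it leaves every outside site at rest. It rotates site $0$ at the rate $K_LK_R$. It also preserves $\prod_b\mu_b$, since the prefactor of $j_b$ does not depend on $z_b$. Finally, $\varpi$ and $1_{\mathcal G}$ are constant along it. Hence $j=1_{\mathcal G}\,\tilde j/\varpi$ satisfies

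$$\operatorname{Div}j=0,\qquad\langle w\cdot j\rangle=\mathrm{Prob}(\mathcal G)\ge\tfrac12 .$$

It remains to bound the norm $|\tilde j|^2=\sum_x(n_x\dot\phi_x^2+\dot n_x^2/4n_x)$. At a site of a left block $b$,

$$|\dot\phi_x|+|\dot n_x|\le\frac{C|K_R|}M\Big(\sum_{b'\text{ good, left}}|K_{b'}|+|j_b|\Big),$$

with $j_b=0$ for a bad block. The same holds on the right, with the sides exchanged.

The weights $n_x$ only affect the constant. They lie in $[1/2,2]$ on the support of $j_b$. In general, given the other intensities and all angles, $n_x$ is a Gaussian of variance $T/10$, centered at or below $6/5$ and truncated to $n_x\ge0$. Its mean is therefore bounded.

Summing over the $2Mm$ sites, and using Eq. (15) and the independence of the blocks under $\prod_b\mu_b$, we find

$$\langle|j|^2\rangle\le Ce^{4\varepsilon'/T}\Big(M+\frac{e^{\Delta/T}}M\Big)\le Ce^{(\Delta/2+4\varepsilon')/T}.$$

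Equation (6) now gives the lower bound in Eq. (13), in fact for all $N$ and $t$. This completes the proof.

The ST law also fails for $g^{(1)}$ itself, at any noise strength. Equation (3) is invariant under $\psi_x\to-\psi_x$ at each single site, which is the known local symmetry of the diamond chain [9]. Thus $g^{(1)}(x,t)=0$ for $x\ne0$ in the true steady state. The spatial correlations of Ref. [2] describe the long-lived sector selected by the initial seed.

By the same symmetry, $e^{t\mathcal L}\psi_0$ stays odd in $\psi_0$, and so has zero mean given the other sites. As a function of $\psi_0$, $F$ is the sum of a convex quadratic form and of

$$5n_0^2-12n_0=\big[n_0+5(n_0-1.3)_+^2\big]+\big[5(n_0-1.3)_-^2-8.45\big].$$

The first bracket has Hessian at least $2$, and the second has oscillation $8.45$. The Bakry-Émery and Holley-Stroock criteria [10] then bound the conditional Poincaré constant by $(T/2)e^{8.45/T}$. Since $\partial_t\|e^{t\mathcal L}\psi_0\|^2=-2T\|\nabla e^{t\mathcal L}\psi_0\|^2$, we obtain, for all $N\ge3$ and all $T$,

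$$|g^{(1)}(0,t)|\le g^{(1)}(0,0)\exp\big(-2t\,e^{-8.45/T}\big).\tag{16}$$

***Return of the KPZ nonlinearity.*** We now go back to the full Eq. (1), in the original units, for any chain with $H_0\propto J$ and an isolated, nondegenerate flat band. The bare coefficient of $\lambda(\nabla\phi)^2$ is $\lambda=-\Omega''(k_*)/2$. Here $k_*$ is the lasing momentum, and $\Omega(k)$ is the frequency of the noiseless plane wave $\varphi_\sigma e^{ikx-i\Omega t}$ in the rotating frame. With $H_k$ the Bloch Hamiltonian,

$$(H_k-E_0-\Omega)\varphi=(\alpha-i)(r-\kappa|\varphi|^2)\varphi .$$

Take the Hermitian product with $\varphi$. The left side is real and the right side is a real multiple of $\alpha-i$, so both vanish. This gives the exact relation

$$\Omega=\frac{\varphi^\dagger(H_k-E_0)\varphi}{\varphi^\dagger\varphi}.\tag{17}$$

Only the weight on other bands can shift the frequency.

Write $\varphi=\sqrt n\,u_k+\varphi^\perp/J$ and $\Lambda_k=\sum_\sigma|u_k(\sigma)|^4$. At $1/J=0$, the component along $u_k$ reads $-\Omega=(\alpha-i)(r-\kappa n\Lambda_k)$. It has the nondegenerate solution $\Omega=0$, $n=r/\kappa\Lambda_k$. The other components fix $\varphi^\perp$, because the band is gapped. The implicit function theorem then gives a branch that is smooth in $k$ and $1/J$.

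To first order, the amplitude on band $m$ is $-(\alpha-i)\kappa n^{3/2}\mathcal M_m/(E_m-E_0)$, where $\mathcal M_m=\sum_\sigma u_{mk}^*|u_k|^2u_k$. Equation (17) becomes

$$\Omega(k)=\frac{Ar^2}{\Lambda_k^2}\sum_{m\ne0}\frac{|\mathcal M_m(k)|^2}{E_m-E_0}+O(J^{-2}),\tag{18}$$

with a remainder that may be differentiated in $k$.

For the diamond chain, $|u_k|^2=(2,1-\sin k,1+\sin k)/4$ and $\Lambda_k=(3+\sin^2k)/8$. The band at distance $2J$ has $|\mathcal M|^2=\sin^2k\cos^2k/32$, and the band at distance $4J$ has $|\mathcal M|^2=\cos^4k/64$. To order $1/J$, and at $k_*=0$,

$$\Omega(k)=\frac{Ar^2}{4J}\,\frac{\cos^2k\,(1+3\sin^2k)}{(3+\sin^2k)^2},\qquad\lambda=-\frac{(1+\alpha^2)(P-\gamma)^2}{108\,J}.\tag{19}$$

The KPZ term is thus present even though the two nonlinearities are proportional, and even for $g=0$.

A lasing mode of uniform density does not remove it either. Suppose that $|u_{k_*}(\sigma)|^2=1/N_\sigma$ on all $N_\sigma$ sites of the cell. Then $\mathcal M_m(k_*)=0$, and to order $1/J$,

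$$\lambda=-Ar^2N_\sigma^2\sum_{m\ne0}\frac{\big|\sum_\sigma u_{mk}^*u_k\,\partial_k|u_k|^2\big|^2_{k=k_*}}{E_m-E_0}.$$

For a lowest band this is strictly negative, unless every $\partial_k|u_k(\sigma)|^2$ vanishes at $k_*$.

***Concluding remarks.*** We have answered, for the projected diamond chain at weak noise, the large-size question raised in Ref. [2]. The phase is Gaussian, and the linewidth has the ST-Henry value, up to sizes exponentially large in $1/T$. Beyond them the linewidth saturates, with an activation energy equal to half the slip barrier. Outside the projection, the KPZ nonlinearity returns at order $1/J$.

For the parameters of Ref. [2] ($P=2\gamma$, $n_S=500$, $D=\gamma$, $J=10\gamma$), one has $T=0.018$ and $\Delta/2T\approx47$. The usual dimensional estimate of the KPZ crossover length, applied to Eq. (19), is $T^{-1}(9J/2r)^2$, or a few $10^5$ cells. Both scales far exceed the chains of 64 and 256 cells shown there.

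Activated phase slips are a classical subject [11]. Rigorous work on XY rings has obtained the lifetime of the winding number and the relaxation time [12], rather than the growth of the local phase variance. For driven condensates, Ref. [13] argued that space-time vortices cut off KPZ scaling at the typical time between nearby vortices. The same counting with diffusive scaling would give a crossover time $e^{2\Delta/3T}$. Equations (12) and (13) show that the variance remains of EW form much longer, until $e^{\Delta/T}$.

Some questions remain. Equation (13) fixes the exponent of the saturated linewidth but not its prefactor. In that regime the decay rate of $g^{(1)}$ is only bounded from below, by Eq. (16). At finite $J$ we have derived the KPZ coefficient, while the crossover length is an estimate. It would also be interesting to extend Eqs. (12) and (13) to two dimensions, where Eq. (7) still holds and vortices replace phase slips.

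**References**

[1] S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010); S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015); A. Julku, G. M. Bruun and P. Törmä, Phys. Rev. Lett. **127**, 170404 (2021).

[2] I. Amelio and N. Goldman, arXiv:2308.08418; published version, Phys. Rev. Lett. **132**, 186902 (2024).

[3] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986); Q. Fontaine *et al.*, Nature **608**, 687 (2022).

[4] I. Amelio, A. Chiocchetta and I. Carusotto, arXiv:2303.03275.

[5] R. Graham and T. Tél, Phys. Rev. A **42**, 4661 (1990); L. M. Sieberer, S. D. Huber, E. Altman and S. Diehl, Phys. Rev. Lett. **110**, 195301 (2013); E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, Phys. Rev. X **5**, 011017 (2015).

[6] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[7] A. Dechant and S.-i. Sasa, J. Stat. Mech. (2018) 063209.

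[8] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[9] B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002); M. Tovmasyan, S. Peotta, L. Liang, P. Törmä and S. D. Huber, Phys. Rev. B **98**, 134513 (2018). For a related use of local symmetry, see M. Burgher, M. Di Liberto, N. Goldman and I. Amelio, arXiv:2410.01780.

[10] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014). If $\mathrm{Hess}\,U_1\ge\lambda_0>0$ and $U_2$ is bounded, the measure $e^{-U_1-U_2}$ has Poincaré constant at most $\lambda_0^{-1}e^{\sup U_2-\inf U_2}$.

[11] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967).

[12] C. Cosco and A. Shapira, arXiv:2001.07950; P. Caputo, S. Ott and A. Shapira, arXiv:2407.12610; N. Berglund, G. S. Medvedev and G. Simpson, arXiv:2412.15136.

[13] L. He, L. M. Sieberer and S. Diehl, Phys. Rev. Lett. **118**, 085301 (2017).
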